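\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{pb}{Problem}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\hur}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\ord{\mathop{\rm ord}\nolimits}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\def\ga{\Gamma}

\begin{document}
\title{Periodicity and Kummer congruences for Gromov-Witten numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that modulo prime powers the associativity relations force linear
recurrences on Gromov-Witten numbers, provided divisors generate the small
quantum ring. For projective spaces and flag varieties of type A this holds
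in every genus and for every modulus. In particular the number of plane
curves of fixed genus is, modulo any integer, an eventually periodic function
of the degree. We also prove Kummer congruences. They show, for $p\ne3$, that
Kontsevich's numbers tend to zero $p$-adically exactly when $p\equiv2\pmod3$.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\label{intro}

The genus 0 Gromov-Witten numbers of a projective manifold satisfy the
quadratic {\em associativity relations}, or WDVV equations. When divisors
generate the cohomology, Kontsevich and Manin \cite{KM} showed that these
relations determine all the numbers from starting data, and Kresch \cite{K}
found exactly which starting data extend to a solution.

The resulting recursions are nonlinear and reveal little about the numbers
they produce. The best known case is the number $N_d$ of rational plane curves
of degree $d$ through $3d-1$ points,
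$$1,\ 1,\ 12,\ 620,\ 87304,\ 26312976,\ \ldots$$
Tables show some congruences. Gr\"unberg and Moree \cite[sec.\ 5.1]{GM} record
growing divisibility by 2, a pattern of period 6 modulo 3, divisibility by 5
for $d>8$, and divisibility by 25 for $d>23$. They found few other primes with
any regularity. We know of no earlier result that covers an arbitrary modulus.

This paper shows that there is a general law. Modulo a prime power,
associativity implies {\em linear} recurrences, so that the ordinary
generating series of the Gromov-Witten numbers becomes a rational function.
We prove this for all integral solutions of WDVV of Fano type whose small
quantum ring modulo $p$ is generated by divisors. We also prove it in every
genus for all rational homogeneous spaces, at all but finitely many primes,
and at every prime in type A. Thus $N_d$ is eventually periodic modulo every
integer, and so are its analogues in each genus. We do not reach arbitrary
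Fano manifolds; section \ref{examples} shows that WDVV alone cannot.

After setting up the problem (section \ref{problem}), we collect some algebra
(section \ref{hurwitz}) and treat rational plane curves (section \ref{plane}).
The {\em rationality theorem} occupies sections \ref{rat} and \ref{ratproof}.

We then determine the characteristic roots of the recurrences, for Fano
manifolds on which quantum multiplication by $c_1$ has distinct eigenvalues
(sections \ref{kummer} and \ref{kummerproof}). They are governed by one matrix
over $\F_p$, computed from small quantum cohomology, which plays the role of a
Hasse-Witt matrix. For the plane, the divisibility seen at 2 and 5 turns out to
hold at every prime $p\equiv2\pmod3$, and at no prime $p\equiv1\pmod3$.
Examples follow, and an appendix states the geometric results that we quote.

Several of the tools have a history. Lemma \ref{nil} goes back to Hurwitz
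\cite{H}. Kummer congruences for Taylor coefficients of elliptic functions are
due to Carlitz \cite{Ca}, and periodicity is known for Taylor coefficients of
modular forms \cite{OR,KrM}. Reconstruction under generation of the quantum
ring, in place of the classical ring, is from \cite{HM}. The splitting of the
small quantum connection modulo $p$ and $p$-adically is studied by Chen
\cite{Ch} and Seidel \cite{S}, building on \cite{SW}; our Lemma \ref{proj} is
a result of that kind. Those papers concern the small quantum connection,
whereas here the number of insertions tends to infinity.

\section{The basic problem}
\label{problem}

We keep the set-up of \cite{K}. Let $A$ be a graded Gorenstein $\Q$-algebra of
dimension $\nu$, with pairing $(a,b)=\int ab$. Fix a homogeneous basis
consisting of $T_0=1$, divisors $T_{\sigma_1},\ldots,T_{\sigma_r}$, and classes
$T_{\tau_1},\ldots,T_{\tau_s}$ of higher codimension. Let $(g^{ef})$ be the
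inverse of the matrix of the pairing. Curve classes $\beta$ are lattice points
of a strongly convex rational polyhedral cone, and
$\beta_i=\langle\beta,T_{\sigma_i}\rangle\in\Z$. The potential is
$$\Phi=\frac16\int\Bigl(\sum y_iT_i\Bigr)^3+
\sum_{\beta\ne0,\ d}N(\beta;d)\,q^\beta e^{\sum\beta_iy_{\sigma_i}}
\frac{y_{\tau_1}^{d_1}}{d_1!}\cdots\frac{y_{\tau_s}^{d_s}}{d_s!}.$$
The symbols $q^\beta$ are constants, spanning the monoid ring $\Q[q]$ of the
cone. Subscripts on $\Phi$ denote the derivatives
$\partial_i=\partial/\partial y_i$. Quantum multiplication by $T_i$ is the
matrix $C_i$ with $(C_iT_j,T_k)=\Phi_{ijk}$, and we write $*$ for the product.
For a solution of WDVV,
\begin{equation}
\label{wdvv}
C_iC_j=C_jC_i,\qquad C_iT_0=T_i,\qquad \partial_iC_j=\partial_jC_i.
\end{equation}
The {\em small quantum ring} is the algebra at $y=0$.

For a Fano manifold $X$ we take $A=H^{2*}(X,\Q)$, with a basis of integral
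cohomology modulo torsion. We then also have genus $g$ numbers $N_g(\beta;d)$
and potentials $F_g$, with $N_0=N$. To include torus-equivariant theories, we
let all the data depend polynomially on parameters $\lambda$.

Fix a prime $p$ and put $B=\Z_{(p)}[\lambda][q]$. A solution is
{\em $p$-integral} if the $g^{ef}$ and all derivatives of $\Phi$ of order
$\ge3$ at $y=0$ lie in $B$. This includes the requirement that finitely many
$\beta$ occur for each $d$. Fano manifolds give $p$-integral solutions for
every $p$, by (G1) of the appendix.

Leaving out the starting numbers, we form the {\em ordinary} generating series
$$\cN_g=\sum_{\beta\ne0,\ |d|\ge3}N_g(\beta;d)\,q^\beta x_1^{d_1}\cdots x_s^{d_s}.$$
Call such a series $\cN$ {\em $p$-rational} if some $p^e\cN$ has coefficients
in $B$ and, for every $k$, there are polynomials $Q_j\in1+x_jB[x_j]$ such that
$Q_1\cdots Q_s\,p^e\cN$ is congruent modulo $p^k$ to a polynomial. The choice
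of $e$ is immaterial, and the property survives setting $\lambda=0$.

\begin{pb}
\label{mainprob}
Decide whether $\cN_g$ is $p$-rational, and find the denominators.
\end{pb}

A series with integer coefficients that is $p$-rational for all $p\mid m$ is
rational modulo $m$. This implies periodicity. Put
$N_g(d)=\sum_\beta N_g(\beta;d)$, a single term when $X$ has Picard rank one.
Any monic polynomial over $\Z/m$ divides some $u^M(u^M-1)$. So for suitable
$M$, adding $M$ to $d_j$ leaves $N_g(d)$ unchanged modulo $m$ whenever
$d_j\ge M$.

\section{Hurwitz series}
\label{hurwitz}

For a commutative ring $D$, let $D\hur y$ be the ring of {\em Hurwitz series}
$\sum a_\alpha y^\alpha/\alpha!$ with $a_\alpha\in D$. The $y^\alpha/\alpha!$
are symbols that multiply by binomial coefficients. Congruences between Hurwitz
series refer to the coefficients $a_\alpha$, and $\partial_i$ acts by shifting
these coefficients.

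\begin{lm}
\label{nil}
Suppose $mD=0$, and let $S$ be a finitely generated $D$-subalgebra of
$D\hur y$. Then the elements of $S$ without constant term form a nilpotent
ideal, and $S$ is a finite $D$-module.
\end{lm}

\begin{proof}
If $f(0)=0$ then $f^j$ is divisible by $j!$. It suffices to check this over a
torsion-free ring, where it follows by induction from
$\partial_i(f^j/j!)=(f^{j-1}/(j-1)!)\,\partial_if$. So $f^m=0$ in $D\hur y$.
After subtracting constants, $S$ is generated by finitely many such $f$.
\end{proof}

Let $\cO$ be a discrete valuation ring of characteristic 0 whose maximal ideal
$\fm$ contains $p$. An $\cO$-subalgebra $\cF$ of $\cO\hur y$ is {\em closed} if
\begin{itemize}
\item[(i)] it contains every series that is congruent modulo each $p^k$ to an
element of $\cF$; and
\item[(ii)] a series $f\in\cO\hur y$ lies in $\cF$ if and only if all
$\partial_if$ do.
\end{itemize}
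By Lemma \ref{nil} and the geometric series, (i) implies that an element of
$\cF$ with unit constant term is invertible in $\cF$.

Call $f\in\cO\hur y$ {\em $p$-finite} if, for every $k$, the derivatives of $f$
of all orders span a finite $\cO/p^k$-module modulo $p^k$. By the Leibniz rule
the $p$-finite series form a subalgebra, and it is clearly closed.

\begin{lm}
\label{descent}
Suppose $B\subset\cO$ and $\fm\cap B=pB$. Let $f\in B\hur y$ be $p$-finite over
$\cO$. Then for all $i$ and $k$, some monic polynomial in $\partial_i$ with
coefficients in $B$ kills $f$ modulo $p^k$.
\end{lm}

\begin{proof}
The ring $B/p^k$ embeds in $\cO/p^k$. Let $M\subset M'$ be the spans of the
derivatives of $f$ over these two rings. Since $M'$ has finite length, finitely
many coefficients $a_\alpha$ suffice to distinguish its elements. Hence $M$
embeds in a finite free $B/p^k$-module. As $B$ is Noetherian, $M$ is finite, and
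we apply Cayley-Hamilton to $\partial_i$.
\end{proof}

\section{Periodicity for the plane}
\label{plane}

The mechanism is easiest to see for $\bP^2$ in genus 0. With
$\ga=\sum N_de^{dy_1}y_2^{3d-1}/(3d-1)!$, the WDVV equation is
$$\ga_{222}=\ga_{112}^2-\ga_{111}\ga_{122}.$$
Repeated differentiation in $y_2$ brings in derivatives in $y_1$ of ever higher
order. But $\partial_1$ multiplies the degree $d$ term by the integer $d$, so
$$\partial_1(\partial_1-1)\cdots(\partial_1-m+1)\,\ga\equiv0\pmod m.$$
Therefore the subring of $(\Z/m)\hur y$ generated by the
$\partial_1^a\partial_2^b\ga$ with $a<m$ and $b\le2$ is stable under both
derivations. It is a finite set by Lemma \ref{nil}. So the sequence
$\partial_2^j\ga$ is eventually periodic, and taking constant terms shows that
$N_d$ is eventually periodic modulo $m$.

\section{Rationality theorem}
\label{rat}

For a $p$-integral solution, let $\bar A$ denote the small quantum ring over
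the fraction field of $B/pB$.

\begin{tm}
\label{main}
Let $\Phi$ be a $p$-integral solution of WDVV such that $\bar A$ is generated
by divisors. Then $\cN_0$ is $p$-rational.

Suppose further that $\Phi$ comes from the Gromov-Witten theory, possibly
equivariant, of a Fano manifold without odd cohomology, and that $\bar A$ is
\'etale. Then $\cN_g$ is $p$-rational for every $g$.
\end{tm}

The equivariant parameters let us reach varieties whose ordinary small quantum
ring is neither semisimple nor generated by divisors.

\begin{tm}
\label{geom}
Let $X$ be a Fano manifold.
\begin{itemize}
\item[(a)] If $X$ is a projective space, a Grassmannian, or any flag variety of
type {\rm A}, then $\cN_g$ is $p$-rational for all $g$ and all $p$.
\item[(b)] If $X=G/P$, then $\cN_g$ is $p$-rational for all $g$, provided the
weights in the Weyl orbit of some ample weight stay distinct modulo $p$.
\item[(c)] If divisors generate $H^{2*}(X,\Z)$ modulo torsion, as for toric
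manifolds and del Pezzo surfaces, then $\cN_0$ is rational modulo every integer.
\item[(d)] If divisors generate the small quantum ring over $\Q(q)$, as for all
Fano threefolds, then $\cN_0$ is $p$-rational for almost all $p$. If this ring
is also semisimple and $X$ has no odd cohomology, then for almost all $p$ every
$\cN_g$ is $p$-rational.
\end{itemize}
\end{tm}

The proof first shows that the $\Phi_{ijk}$ are $p$-finite, as in section
\ref{plane}. It then builds the higher genus potentials from these using only
operations that preserve closed subalgebras.

\section{Proof of the rationality theorem}
\label{ratproof}

\begin{pr}
\label{genuszero}
Suppose $B\subset\cO$ with $\fm\cap B=pB$, and $\bar A$ is generated by
divisors. Then every $\Phi_{ijk}$ is $p$-finite.
\end{pr}

\begin{proof}
Put $m=p^k$ and work in $(\cO/m)\hur y$. Let $S$ be the subalgebra generated by
the entries of $C_{\sigma_1},\ldots,C_{\sigma_r}$ and all their derivatives in
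the divisor variables. Each divisor derivative $\partial_\sigma$ satisfies
$\prod_{j=0}^{m-1}(\partial_\sigma-j)\,C_i=0$. So $S$ is finitely generated,
and hence a finite module by Lemma \ref{nil}.

Choose monomials $M_1,\ldots,M_\nu$ in the $C_\sigma$ such that the vectors
$M_aT_0$ give a basis of $\bar A$ at $y=0$. The matrix $G$ with columns
$M_aT_0$ has entries in $S$. Its determinant is a unit plus a nilpotent, so
$G^{-1}$ has entries in $S$. By (\ref{wdvv}), a matrix commuting with all the
$C_i$ is determined by its value on $T_0$. Therefore
$$C_j=\sum_a(G^{-1})_{aj}M_a,$$
and every $C_j$ has entries in $S$.

If $\Delta$ is a monomial in the divisor derivatives, then
$\partial_j\Delta C_\sigma=\Delta\partial_\sigma C_j$ has entries in $S$. Thus
$S$ is stable under every $\partial_j$. It contains the $\Phi_{ijk}$.
\end{proof}

\begin{pr}
\label{highergenus}
Consider the Gromov-Witten theory, possibly equivariant, of a Fano manifold
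without odd cohomology, with coefficients extended along a homomorphism
$B\to\cO$. Suppose the small quantum ring over $\cO$ is isomorphic to $\cO^\nu$.
If a closed subalgebra $\cF$ contains all $\Phi_{ijk}$, then
$\partial_iF_g\in\cF[1/p]$ for all $i$ and all $g\ge1$.
\end{pr}

\begin{proof}
Start from a primitive idempotent of the small quantum ring and iterate
$e\mapsto3e^{*2}-2e^{*3}$. By Lemma \ref{nil} this stabilizes modulo each $p^k$.
So the idempotents $e_j=\sum_ie_j^iT_i$ of the quantum product have coordinates
in $\cF$. The pairing is perfect over $\cO$, so $(e_j,e_j)$ is invertible in
$\cF$.

Let $E$ and $R$ be the field and the matrix series of (G2). Let $E\cF$ be the
$E$-span of $\cF$ in $E[[y]]$. Expanding in a basis of $E$ over $\cO[1/p]$ that
contains 1 shows two things. A series whose first derivatives lie in $E\cF$
lies in $E\cF$. And a series in $E\cF$ with coefficients in $\cO[1/p]$ lies in
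$\cF[1/p]$. By the second fact and (G2), it suffices to show that the
coefficients of the powers of $z$ in $R$ have entries in $E\cF$.

Fix $j$, write $Re_j=\sum_l\rho_lz^l$, and put
$\gamma_i=(\partial_ie_j,e_j)/(e_j,e_j)\in\cF$. The differential equation in
(G2) reads
\begin{equation}
\label{rode}
(\partial_i-\gamma_i)\rho_l=(C_i-\partial_iw_j)\rho_{l+1},\qquad\rho_0=e_j.
\end{equation}
For $k\ne j$, multiplying by $e_k^i$ and summing over $i$ gives
$$e_k*\rho_{l+1}=\sum_ie_k^i(\partial_i-\gamma_i)\rho_l.$$
The remaining component of $\rho_l$ is $a_le_j$, where
$a_l=(\rho_l,e_j)/(e_j,e_j)$. The right side of (\ref{rode}) is orthogonal to
$e_j$, and it follows that
$$\partial_ia_l=(\rho_l-a_le_j,\ \partial_ie_j)/(e_j,e_j).$$
This expresses $\partial_ia_l$ through the components $e_k*\rho_l$ with
$k\ne j$. Induction on $l$ finishes the proof.
\end{proof}

We can now prove Theorem \ref{main}. In genus 0, take for $\cO$ the
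localization of $B$ at $pB$. By Proposition \ref{genuszero} and Lemma
\ref{descent}, a monic polynomial over $B$ in $\partial_{\tau_j}$ kills
$\Phi_{\tau_j\tau_j\tau_j}$ modulo $p^k$. Let $Q_j(x_j)$ be the reversed
polynomial. Then $Q_j\cN_0$ has bounded degree in $x_j$ modulo $p^k$, so
$Q_1\cdots Q_s\cN_0$ is a polynomial modulo $p^k$.

If $\bar A$ is \'etale, enlarge $\cO$ by an unramified extension that splits
the small quantum ring. By Proposition \ref{highergenus}, there is an $e$ such
that all $p^e\partial_iF_g$ are $p$-finite. Their coefficients lie in
$\cO\cap B[1/p]=B$, and the same argument applies.

For Theorem \ref{geom}, note that generation by divisors and the \'etale
property each amount to the nonvanishing of a determinant with entries in $B$.
This gives (d), and it gives (c) on setting $q=0$.

For $G/P$ we use the equivariant theory for a maximal torus. At $q=0$, restrict
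classes to the $\nu$ fixed points, working over $\F_p(\lambda)$. The first
Chern class of an equivariant line bundle restricts to its weights. If such
classes separate the fixed points modulo $p$, the subalgebra they generate maps
onto $\F_p(\lambda)^\nu$. By dimension, the whole algebra is then \'etale and
generated by divisors. So Theorem \ref{main} applies, and setting $\lambda=0$
gives (b). In type A, use the torus of the general linear group. The
determinants of the tautological bundles have weights $\sum_{i\in I}\lambda_i$,
and these determine the subsets $I$ modulo any prime. This gives (a).

\section{Kummer congruences}
\label{kummer}

In this section and the next, $X$ is a Fano manifold without odd cohomology,
there are no parameters $\lambda$, and $q=1$. Let $\chi\in\Z[u]$ be the
characteristic polynomial of small quantum multiplication by $c_1=c_1(X)$.
{\em We assume that $\chi$ has distinct roots} $\kappa_1,\ldots,\kappa_\nu$.

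Let $C(t)$ be multiplication by $c_1$ at the point $y=c_1\log t$. It is a
polynomial in $t$, with eigenvalues $\kappa_jt$. The operator
$$\Theta=C(t)-zt\partial_t$$
is homogeneous of degree 1 when $t$ and $z$ have degree 1. Since
$\Theta t=t(\Theta-z)$, the {\em $p$-curvature}
$$\psi=\Theta^p-z^{p-1}\Theta\pmod p$$
commutes with $t$. So it is a matrix over $\F_p[t,z]$. Applying it to constant
vectors shows that it has degree at most $p-1$ in $z$, with constant term
$C(t)^p$.

Call $p$ {\em good} if $p\ge\nu-1$, the polynomial $\chi$ is separable modulo
$p$, and $\chi(t^{-p}\psi)=0$. The small quantum ring modulo $p$ is then
$\F_p[c_1]/(\chi)$. It has a ring homomorphism $b\mapsto\psi_b$ to matrices
over $\F_p[z]$, sending $c_1$ to $\psi|_{t=1}$. Define
$$W(b)=\text{the coefficient of $z^{p-1}$ in }\psi_bT_0.$$
Write $W(T_a)=\sum_bW_{ab}T_b$, lift the $W_{ab}$ to $\Z_{(p)}$ in any way, and
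put
$$K_a=\partial_a^{\,p}+\sum_bW_{ab}\,\partial_b.$$

\begin{tm}
\label{kum}
All but finitely many primes are good. Let $p$ be good.
\begin{itemize}
\item[(a)] Let $f$ be one of the $\Phi_{ijl}$, or one of the $\partial_iF_g$
with $g\ge1$. For all $a$ and $k$, we have $K_a^{\,j}f\equiv0\pmod{p^k}$ for
large $j$.
\item[(b)] Let $J$ be the set of $j$ such that a power of $W$ kills
$T_{\tau_j}$. There is $c>0$ such that $\ord_pN_0(d)\ge c|d|$ for all but
finitely many $d$ supported on $J$.
\end{itemize}
\end{tm}

For the plane everything can be made explicit. Let $N_{g,d}$ be the number of
irreducible plane curves of degree $d$ and genus $g$ through $3d-1+g$ general
points. It is a Gromov-Witten number \cite{V}.

\begin{tm}
\label{planethm}
Fix $g\ge0$.
\begin{itemize}
\item[(a)] Modulo every integer, $N_{g,d}$ is eventually periodic in $d$.
\item[(b)] If $p\equiv2\pmod3$, then $\ord_pN_{g,d}\to\infty$ as $d\to\infty$.
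In genus $0$ there is $c>0$ with $\ord_pN_d\ge cd$ for large $d$.
\item[(c)] If $p=6e+1$, put $\alpha=(-1)^{e+1}(3e)!/(e!\,(2e)!)^3$. For each
$k$ there is a $j$ such that, for large $d$,
$$\sum_{i=0}^j\binom ji(-\alpha)^{j-i}N_{g,\,d+2ei}\equiv0\pmod{p^k}.$$
The eventual period modulo $p^k$ divides $(p-1)^2/3$ times a power of $p$.
Infinitely many $N_d$ are prime to $p$.
\end{itemize}
\end{tm}

Theorem \ref{planethm} is deduced in Example 2. The idea of the proof of
Theorem \ref{kum} is that in canonical coordinates the Hurwitz coefficients of
$\Phi_{ijk}$ tend to zero $p$-adically. All periodic behavior comes from the
change to the coordinates $y$, which reduces to an Artin-Schreier map.

\section{Proof of the Kummer congruences}
\label{kummerproof}

We first show that almost all $p$ are good. For large $p$, let $Q$ be the
matrix of (G3). The spectral projectors $\Pi_j$ of $t^{-p}Q$ have rank one, are
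polynomial in $z$, and commute with $\Theta$. Hence $\psi=\sum h_j\Pi_j$ with
$h_j=\tr(\psi\Pi_j)$. Since $\psi\Pi_j$ commutes with $\Theta$, its trace is
killed by $t\partial_t$. As $h_j$ is homogeneous of degree $p$, it is a
polynomial in $z^p$. But an eigenvalue of $\psi$ has degree at most $p-1$ in
$z$. So $h_j=\kappa_j^pt^p$, and $\chi(t^{-p}\psi)=0$.

Now fix a good $p$. Let $\cO$ be the ring of integers of a finite extension of
$\Q_p$ containing the $\kappa_j$ and Dwork's element $\pi$, with
$\pi^{p-1}=-p$. We use the standard facts
\begin{equation}
\label{dwork}
\Bigl|\frac{\pi^k}{k!}\Bigr|=|\pi|^{s_p(k)},\qquad
\frac{\pi^{p^j-1}}{(p^j)!}\equiv1\pmod\fm,
\end{equation}
where $s_p(k)$ is the sum of the digits of $k$ in base $p$.

The small quantum ring splits over $\cO$. As in Proposition \ref{highergenus},
the idempotents $e_j$ form a basis over $\cO\hur y$. The canonical coordinates
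$w_j$ of (G2) therefore lie in $\cO\hur y$, and $\partial/\partial w_j=e_j$. It
follows that $\cO\hur y=\cO\hur w$. With $R$ as in (G2), put
$P_j(y,z)=R\,(e_j*)\,R^{-1}$. These are idempotent matrices with sum 1, and
$z\partial_iP_j=[C_i,P_j]$.

\begin{lm}
\label{proj}
The series $P_j(0,z)$ has coefficients in $\cO$. Modulo $p^k$ it is a
polynomial of degree less than $k\nu p$. Modulo $\fm$ it is the projector of
$\psi|_{t=1}$ for the eigenvalue $\kappa_j^p$, and has degree less than $p^2-1$.
\end{lm}

\begin{proof}
Restrict $P_j$ to $y=c_1\log t$ and write it as $P=\sum P^{(l)}z^l$. It commutes
with $\Theta$, which means $[C(t),P^{(l)}]=t\partial_tP^{(l-1)}$. In an
eigenbasis of $C(t)$, this determines the off-diagonal entries of $P^{(l)}$ from
$P^{(l-1)}$, and $P^2=P$ determines the diagonal entries. We divide only by the
units $(\kappa_a-\kappa_b)t$. So each $P^{(l)}$ has entries in $\cO[t^{\pm1}]$.

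The same recursion shows that modulo $\fm$ there is only one idempotent matrix
with constant term $P^{(0)}$ that commutes with $\Theta$. The projector of
$t^{-p}\psi$ for $\kappa_j^p$ is such a matrix. Its degree in $z$ is at most
$(\nu-1)(p-1)<p^2-1$.

Consider the operator $Z=t^{-p}(\Theta^p-z^{p-1}\Theta)$ on vectors over
$\cO[t^{\pm1}][[z]]$. It commutes with $P$, raises degrees in $z$ by at most
$p$, and satisfies $\chi(Z)\equiv0\pmod p$. Let $\kappa$ be the root of $\chi$
congruent to $\kappa_j^p$. Let $\varepsilon\in\cO[u]$, of degree less than
$k\nu$, represent the idempotent of $\cO[u]/(\chi^k)$ belonging to $\kappa$.
Modulo $p^k$, the operators $\varepsilon(Z)$ and $P$ are commuting idempotents,
and they agree modulo $\fm$. Their difference is nilpotent and equal to its own
cube, so it is zero. This gives the degree bound.
\end{proof}

For a power series put $\|\sum a_\alpha v^\alpha\|_\rho=
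\sup|a_\alpha|\rho^{|\alpha|}$. The series is {\em overconvergent} if this is
finite for some $\rho>1$. In that case $\|\cdot\|_\rho\to\|\cdot\|_1$ as $\rho$
decreases to 1. By Lemma \ref{proj}, $P_j(0,z)$ is overconvergent.

Let $H$ be the matrix with $\partial_iH=C_i$ and $H(0)=0$. Then
$HT_0=\sum y_aT_a$. Rescale by
$$y=\pi\eta,\qquad w=\pi v,\qquad \sum_jv_je_j(0)=\sum_a\xi_aT_a.$$
The linear change from $v$ to $\xi$ is invertible over $\cO$.

\begin{lm}
\label{as}
As series in $\xi$, the matrix $H/\pi$ and the vector $\eta$ are overconvergent
and have coefficients in $\cO$. Moreover
\begin{equation}
\label{artin}
\eta_b\equiv\xi_b+\sum_aW_{ab}\,\xi_a^p\pmod\fm.
\end{equation}
\end{lm}

\begin{proof}
Let $L$ solve $z\partial_iL=C_iL$ with $L=1$ at $y=0$. It has the form
$L=1+Hz^{-1}+O(z^{-2})$. Comparing with the solutions in (G2) gives a Birkhoff
factorization
$$L=(1+G)(1+F),\qquad F=\sum_j(e^{w_j/z}-1)P_j(0,z),$$
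where $G$ has no negative powers of $z$ and vanishes at $w=0$.

Give $v^\alpha z^l$ the weight $\rho^{|\alpha|+l}$. The resulting supremum norm
is submultiplicative, and (\ref{dwork}) gives
$\|F\|\le|\pi|\max_j\|P_j(0,z)\|_\rho$. So we can choose $\rho>1$ with
$\rho\|F\|^2<|\pi|$, and then $\|F\|<1$. Taking nonnegative powers of $z$ gives
$G=-[F+GF]_{\ge0}$. By induction on the degree in $v$, we get $\|G\|\le\|F\|$.

Now $H$ is the coefficient of $z^{-1}$ in $F+GF$. It is thus overconvergent,
and the contribution of $GF$ has norm less than $|\pi|$. Hence
$$\frac H\pi\equiv\sum_j\sum_{k\ge1}\frac{\pi^{k-1}}{k!}\,v_j^k\,
[z^{k-1}]P_j(0,z)\pmod\fm.$$
By (\ref{dwork}) only powers $k$ of $p$ contribute, and by Lemma \ref{proj}
only $k=1$ and $k=p$. The same lemma gives
$\sum_jv_j^pP_j(0,z)\equiv\sum_a\xi_a^p\psi_{T_a}$, since each $T_a$ is a
polynomial in $c_1$ over $\F_p$. Applying $H/\pi$ to $T_0$ yields
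(\ref{artin}).
\end{proof}

{\em Proof of} (a). Let $\cA\subset\cO\hur w$ consist of the series whose
Hurwitz coefficients in $w$ tend to zero. Since $|\pi|^{-s_p(k)}$ grows at most
polynomially in $k$, Lemma \ref{as} shows that $H$ and $y$ have entries in
$\cA$. The ring $\cA$ has property (i) of section \ref{hurwitz}, so the
Jacobian matrix $\partial y/\partial w$ is invertible over $\cA$. Thus $\cA$
has property (ii) for the $\partial_a$, as it does for the
$\partial/\partial w_j$. It contains the $\Phi_{ijl}$, so by Proposition
\ref{highergenus} we have $f\in\cA[1/p]$.

It suffices to show that $K_a$ is locally nilpotent on $\cA/\fm\cA$, since we
can then divide by a uniformizer and repeat. This quotient is the ring of
Hurwitz polynomials in $w$. It is the union of the finite-dimensional
subalgebras spanned by the $w^\alpha/\alpha!$ with all $\alpha_j<p^l$. For
large $l$ these are stable under the commuting operators $\partial_a$. So,
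after extending scalars, we need only show that $K_a$ kills every joint
eigenvector.

A joint eigenvector with eigenvalues $\ell_a$ is a multiple of the Hurwitz
series $\exp(\sum\ell_ay_a)$. For any $\varphi\in\cO\hur w$, the series
$(\varphi(\pi v)-\varphi(0))/\pi$ lies in $\cO[[v]]$ by (\ref{dwork}). Its
reduction $\varphi^\flat$ depends only on $\varphi$ modulo $\fm$, and is a
polynomial when $\varphi$ reduces to a Hurwitz polynomial. For our exponential,
(\ref{dwork}) gives $\varphi^\flat=\sum_{j\ge0}(\sum_a\ell_a\eta_a)^{p^j}$.
By (\ref{artin}),
$$\varphi^\flat-(\varphi^\flat)^p=
\sum_a\ell_a\xi_a+\sum_{a,b}W_{ab}\ell_b\,\xi_a^p.$$
As $\varphi^\flat$ is a polynomial, it must be linear, equal to
$\sum\ell_a\xi_a$. The terms of degree $p$ then say
$\ell_a^p+\sum_bW_{ab}\ell_b=0$. This is the eigenvalue of $K_a$.

{\em Proof of} (b). Write $\eta=\phi(\xi)$. The linear part of $\phi$ is the
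identity, and its Jacobian $\phi'$ is the identity modulo $\fm$. Set to zero
all coordinates of $\eta$ except the $\eta_{\tau_j}$ with $j\in J$. Then
(\ref{artin}) has the {\em polynomial} solution $\xi=\sum_l(-W)^l\eta^{(p^l)}$,
where powers are taken coordinatewise. Lift it to a polynomial $\tilde\xi$ over
$\cO$ without constant term. The true solution is $\tilde\xi+\epsilon$, where
$$\epsilon=\bigl(\eta-\phi(\tilde\xi)\bigr)+\bigl(1-\phi'(\tilde\xi)\bigr)\epsilon
-\sum_{|\alpha|\ge2}\frac{\partial^\alpha\phi}{\alpha!}(\tilde\xi)\,\epsilon^\alpha.$$

Choose $\delta<1$ larger than the absolute value of a uniformizer, and $\rho>1$
with $\|\phi\|_\rho\le1/\delta$ and $\|H\|_\rho<\infty$. For $\rho'>1$ close
to 1 we have $\|\tilde\xi\|_{\rho'}\le\rho$, and the two expressions in large
parentheses have $\rho'$-norm at most $\delta$. Induction on the degree in
$\eta$ gives $\|\epsilon\|_{\rho'}\le\delta$. So $H$ has finite $\rho'$-norm
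as a series in the remaining $\eta_{\tau_j}$.

The Hurwitz coefficient of $y^d/d!$ in $H$ therefore has absolute value
$O(|d!/\pi^{|d|}|\,\rho'^{-|d|})$. By (\ref{dwork}) this decays exponentially.
Up to a shift of $d$ by two insertions, these coefficients include the numbers
$N_0(d)$ in question. Theorem \ref{kum} is proved.

\section{Examples}
\label{examples}

{\bf Example 1.} $X=\bP^n$, with basis $T_a=h^a$. Write $q=t^{n+1}$. Then
$\Theta=(n+1)\Theta_h$, where $\Theta_h=(h*)-zq\partial_q$. We have
$\Theta_h^aT_0=h^a$ for $a\le n$, and $\Theta_h^{n+1}T_0=qT_0$. Since
$(\Theta_h+jz)q^j=q^j\Theta_h$,
\begin{equation}
\label{newton}
\prod_{j=0}^{d-1}(\Theta_h+jz)^{n+1}\,T_0=q^dT_0.
\end{equation}
Suppose $p\nmid n+1$. Modulo $p$ we have
$\psi=(n+1)\prod_{j=0}^{p-1}(\Theta_h+jz)$. Taking $d=p$ in (\ref{newton})
shows that $\chi(t^{-p}\psi)$ kills $T_0$. It commutes with $\Theta_h$, so it is
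zero. Thus every $p\ge n$ with $p\nmid n+1$ is good.

By homogeneity $W(h^a)$ is a multiple of $h^{a'}$, where
$a'-1\equiv p(a-1)\pmod{n+1}$. Also $W(1)=0$. So a power of $W$ kills $h^a$
whenever $p^l(a-1)\equiv-1\pmod{n+1}$ for some $l$.

For instance, let $n+1$ be prime and let $p\ge n$ be a primitive root modulo
$n+1$. Then there is $c>0$ such that {\em every} genus 0 number $N(\beta;d)$ of
$\bP^n$ of large degree $\beta$ has $\ord_p\ge c\beta$. For $p\equiv3\pmod4$,
the same holds for the number of rational curves of degree $\beta$ in $\bP^3$
meeting $4\beta$ lines.

{\bf Example 2.} $X=\bP^2$. We prove Theorem \ref{planethm}. Part (a) follows
from Theorem \ref{geom}(a). Every $p\ne3$ is good, by Example 1.

If $p\equiv2\pmod3$, then $W(h^2)$ is a multiple of 1. So $K_2$ acts as
$\partial_2^{\,p}$ on series independent of $y_0$, and Theorem \ref{kum}
gives (b).

Let $p=6e+1$, so that $W(h^2)=W_{22}h^2$. To find $W_{22}$ we may set $z=-1$.
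Expand
$$(u^p-u)^2=\sum_dr_d(u)\prod_{j=0}^{d-1}(u-j)^3,\qquad\deg r_d\le2.$$
By (\ref{newton}) and homogeneity, $W_{22}$ is the coefficient of $u^2$ in
$r_{2e}$. This is the sum of the residues of
$(u^p-u)^2/\prod_{j=0}^{2e}(u-j)^3$, whose poles are simple. By Dixon's
identity,
$$W_{22}=\frac1{(2e)!^3}\sum_{j=0}^{2e}(-1)^j\binom{2e}j^3
=\frac{(-1)^e(3e)!}{(e!\,(2e)!)^3}=-\alpha.$$
Thus $K_2=\partial_2(\partial_2^{\,p-1}-\alpha)$, and $\partial_2^{\,p-1}$
shifts the degree by $2e$. Theorem \ref{kum}(a) gives the congruence in (c).
Since $\alpha$ is a unit, the shift by $2e(p-1)$ acts unipotently on the tail
of the sequence modulo $p^k$. This bounds the period.

Finally, suppose $p\mid N_d$ for all large $d$. On the line $y_0=y_1=0$, the
$C_i$ are then Hurwitz polynomials in $y_2$ modulo $p$. By Lemma \ref{nil} so
are the idempotents modulo $\fm$, and hence the $w_j$. So $\xi_2$ reduces to a
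polynomial in $\eta_2$. But (\ref{artin}) says $\eta_2=\xi_2-\alpha\xi_2^p$,
which is impossible by degree.

{\bf Example 3.} Non-geometric solutions. Take $A=\Q[h]/(h^{n+1})$ with
$\int h^n=1$ and canonical class $-bh$, $b\ge1$. By \cite{K}, any starting
numbers extend to a solution. The reconstruction involves no division, so
integral starting numbers give an integral solution. By Theorem \ref{main}, all
these solutions are rational modulo every integer.

Some hypothesis on generation is needed. Let $A$ be the cohomology of $G(2,5)$,
with basis $h^2$, $T_\tau$ in codimension 2. Let the quantum part of $\Phi$
depend only on $y_\sigma$ and $y_\tau$. No product of classes of positive
codimension has a component along $h$ or $T_\tau$, and $g^{ef}=0$ for
$e,f\in\{\sigma,\tau\}$. So every associativity relation holds. The numbers
with $5\beta+3$ insertions of $T_\tau$ can thus be arbitrary integers. By
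Theorem \ref{geom}(a), the geometric solution for $G(2,5)$ is nevertheless
rational modulo every integer.

\section{Appendix: geometric input}
\label{input}

{\bf (G1) Integrality.} The genus 0 invariants of a Fano manifold with at least
three integral insertions are integers \cite{RT,LT}. The dimension condition
allows finitely many $\beta$ for each $d$, in each genus. Poincar\'e duality
makes the $g^{ef}$ integers.

For $X=G/P$, take equivariant Schubert classes as basis; the pairing is perfect
over $\Z[\lambda]$. For $l\ge3$ the stack $\overline M_{0,l}(X,\beta)$ is
smooth, and maps without automorphisms are dense in it \cite{FP}. Its image
cycle in $X^l$ is integral and torus-invariant, so the equivariant genus 0
invariants lie in $\Z[\lambda]$. They satisfy WDVV and the divisor equation
\cite{G1}. In every genus the invariants are homogeneous polynomials in
$\lambda$, which again bounds $\beta$ in terms of $d$.

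{\bf (G2) The Givental-Teleman formula} \cite{G2,T}; see also
\cite[sec.\ 2]{PPZ}. Suppose $X$ has no odd cohomology and its small quantum
ring, possibly equivariant, is split semisimple over a field of characteristic
0. Let $e_j(y)$ be the idempotents. There are canonical coordinates $w_j(y)$
with $w_j(0)=0$ and $C_ie_j=(\partial_iw_j)e_j$. Over some extension field $E$
there is a matrix series $R=1+R_1(y)z+R_2(y)z^2+\cdots$ with two properties.
First, the vectors
$$(e_j,e_j)^{-1/2}\,e^{w_j/z}\,Re_j$$
solve $z\partial_iY=C_iY$. Second, for $g\ge1$, each $\partial_iF_g$ is a
polynomial over $E$ in the $\Phi_{abc}$ and the entries of finitely many $R_l$.
This polynomial is the sum over stable graphs of genus $g$ with one leg.

{\bf (G3) Quantum Steenrod operations} \cite{SW}; see also \cite{Ch}. Let $X$
be Fano, and let $p$ be an odd prime at which $H^*(X,\Z)$ has no torsion. The
even small quantum ring modulo $p$ has a Frobenius-linear algebra action
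$b\mapsto Q\Sigma_b$ by matrices over $\F_p[t,z]$. The matrix $Q\Sigma_b$ has
$p$ times the degree of $b$, commutes with $\Theta$, and reduces at $z=0$ to
multiplication by $b^{*p}$. In particular $Q=Q\Sigma_{c_1}$ satisfies
$\chi(t^{-p}Q)=0$. We use this only to show that almost all primes are good.
The results on projective spaces do not depend on it.

\end{document}
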